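\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Local flows counted by the surface Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodall, Litjens, Regts and Vena showed that the surface Tutte polynomial of a map, orientable or not, counts the local flows in a finite group that avoid the identity. We enumerate the local flows that avoid an arbitrary subgroup. For a normal subgroup the answer is an explicit sum of evaluations of the surface Tutte polynomial; for every other subgroup it is not determined by this polynomial. We then find all real weightings of flow values whose enumerator is a linear function of the polynomial, and all sets of values whose weight enumerator is determined by it. Conversely, the weight enumerators of subgroups together determine the surface Tutte polynomial.
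\end{abstract}

\section{Introduction}

Tutte~\cite{tutte54} showed that the nowhere-zero flows of a graph in a finite abelian group are counted by a specialization of the polynomial that now bears his name. When the graph is embedded in a surface as a map, the edges at each vertex are cyclically ordered, and Kirchhoff's law makes sense in any finite group $G$. Its solutions are the \emph{local $G$-flows} of the map. For orientable maps, the local flows that nowhere take the identity value were enumerated by Goodall, Krajewski, Regts and Vena~\cite{GKRV}, who introduced the \emph{surface Tutte polynomial} $\T$ for this purpose, and independently by Litjens and Sevenster~\cite{LS}. The main theorem of Goodall, Litjens, Regts and Vena~\cite{GLRV} extends the enumeration, and its expression as an evaluation of $\T$, to all maps.

Since then Moffatt and Thompson~\cite{MT} have found deletion--contraction relations for $\T$ and for these flow counts on orientable maps, Thompson~\cite{Th} has given a quasi-tree expansion, and Jung and Oh~\cite{JO} have proved reciprocity theorems for local tensions. In the flow counts obtained from $\T$ in this line of work, the one forbidden value is the identity. It is natural to ask which other restrictions on flow values $\T$ can accommodate.

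In this paper we count the local flows with no value in a given subgroup. For a normal subgroup $K$ the count is a sum of evaluations of $\T$, indexed by orbits of $G$ on the irreducible representations of $K$ (Theorem~\ref{thm:count}). The case $K=\{1\}$ is the main theorem of~\cite{GLRV}. The general case does not follow by passing to $G/K$, since different $G/K$-flows of a non-plane map may have different numbers of lifts, possibly none. It also makes use of the variables of $\T$ attached to contractions, which the flow formula of~\cite{GLRV} sets to $1$.

We then show that this is as far as such a formula can go. The number of flows with all values in a non-empty symmetric set $S$ is a linear function of $\T$ if and only if $S$ is a subgroup, or a subgroup with one of its normal subgroups removed. Theorem~\ref{thm:class} gives the corresponding statement for arbitrary real weights. Without any assumption of linearity, the generating function of all flows by their number of values in $S$ is determined by $\T$ if and only if $S$ or its complement is a normal subgroup. For the single count of flows with all values in $S$, non-linear dependence on $\T$ allows further examples, coming from direct products. When the Cayley graph of $S$ is connected and not bipartite, we prove that every example has such a product form (Theorem~\ref{thm:nonlinear}). Finally, we show that $\T$ can be recovered from flows alone (Theorem~\ref{thm:recover}).

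The enumeration rests on the character method of Frobenius, Schur and Mednykh; see Snyder~\cite{Sn} for its history. Turaev~\cite{Tu} used Clifford theory to count the lifts of one homomorphism from an orientable surface group through a group extension, and our sum over orbits is related to his formula. The weighting of separating curves by a multiplicity matrix in Theorem~\ref{thm:subgroup} resembles Pasquier's height models~\cite{Pa}. The closest precedent for our classification is due to Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN}, who found the homomorphism functions of graphs that are specializations of the Tutte polynomial. We also use connection matrices in the manner of Freedman, Lov\'asz and Schrijver~\cite{FLS}, and Tutte's rotors~\cite{tutte74}.

\subsubsection*{Organization}

Section~\ref{sec:maps} fixes notation. In Section~\ref{sec:count} we state the enumeration theorem, draw some consequences, and prove it. Section~\ref{sec:class} contains the classification theorems, and Section~\ref{sec:recover} the recovery of $\T$ from flows. A character calculation is deferred to Appendix~\ref{app:contract}, and the argument with rotors to Appendix~\ref{app:product}.

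\section{Maps, flows and the surface Tutte polynomial}\label{sec:maps}

\subsection{Maps and operations on maps}

We view a map $M=(V,E,F)$ as a ribbon graph~\cite{EMM}: vertices are discs, edges are bands, and faces correspond to boundary curves. The numbers of vertices, edges, faces and connected components are $v(M),e(M),f(M),k(M)$, and
\[
\chi=v-e+f,\qquad n=e-v+k,\qquad n^*=e-f+k.
\]
A connected map of genus $g(M)$ has \emph{signed genus} $\bar g(M)=g(M)$ if it is orientable, and $\bar g(M)=-g(M)$ if it is not.

For $A\subseteq E$ put $A^c=E\setminus A$. The submap $M\backslash A^c$ consists of all vertices and the edges in $A$. The contraction $M/A$ is obtained by replacing this submap by one new vertex for each of its boundary curves. It has the same faces as $M$, and its dual is $M^*\backslash A$. Throughout, $P$ ranges over the components of $M\backslash A^c$ and $R$ over the components of $M/A$.

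\subsection{The surface Tutte polynomial}

Let $\x=(x;\,x_g,\ g\in\Z)$ and $\y=(y;\,y_g,\ g\in\Z)$. The surface Tutte polynomial is
\[
\T(M;\x,\y)=\sum_{A\subseteq E}x^{n^*(M/A)}y^{n(M\backslash A^c)}\prod_R x_{\bar g(R)}\prod_P y_{\bar g(P)}.
\]
We use two facts from~\cite[Section~3]{GLRV}. First, $\T(M^*;\x,\y)=\T(M;\y,\x)$. Second, a connected plane map with underlying graph $\Gamma$ has
\begin{equation}\label{eq:plane}
\T(M;\x,\y)=x_0y_0\,T(\Gamma;y_0x+1,x_0y+1),
\end{equation}
where $T$ is the Tutte polynomial.

\begin{definition}
An invariant $J$ of connected maps is \emph{determined by $\T$} if $\T(M)=\T(M')$ implies $J(M)=J(M')$. It is \emph{linear in $\T$} if there are linear functionals $L_{v,e,\bar g}$ on $\mathbb C[\x,\y]$ such that $J(M)=L_{v(M),e(M),\bar g(M)}(\T(M))$ for every connected map $M$.
\end{definition}

Linear invariants include sums of evaluations, coefficients and derivatives of $\T$, with arbitrary prefactors depending on $v,e,\bar g$. They are determined by $\T$. Indeed, the coefficients of $\T(M)$ sum to $2^{e(M)}$, its degree in $y$ is $e(M)-v(M)+1$, and the only term of this degree with a single factor $y_g$ comes from $A=E$ and has $g=\bar g(M)$.

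\subsection{Weighted local flows and local tensions}

Let $G$ be a finite group. A \emph{labelling} $\phi$ gives an element of $G$ to each direction of crossing an edge from side to side, opposite directions receiving inverse elements. For an oriented vertex $v$, let $\phi_v$ be the product of the values met in going once around its boundary. This is defined up to conjugacy, and is inverted when the orientation is reversed. The labelling is a \emph{local $G$-flow} if $\phi_v=1$ for all $v$. This is the definition of~\cite{GLRV} in the language of ribbon graphs. A \emph{local $G$-tension} of $M$ is a local $G$-flow of $M^*$, that is, a labelling of the directed edges of $M$ with product $1$ around each face.

A \emph{weight} is a function $w:G\to\R$ with $w(g^{-1})=w(g)$. We put
\[
q_w(M)=\sum_{\text{local $G$-flows }\phi}\ \prod_{e\in E}w(\phi(e)),\qquad p_w(M)=q_w(M^*).
\]
By duality, $q_w$ is linear in $\T$, or determined by $\T$, exactly when $p_w$ is. A set $S\subseteq G$ is \emph{symmetric} if $S^{-1}=S$. For its indicator $w=\one_S$, the invariant $q_w$ counts the \emph{$S$-flows}, those with every value in $S$.

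The local tensions of a connected plane map come from vertex colourings, so $p_w$ depends only on the underlying graph $\Gamma$:
\begin{equation}\label{eq:colour}
p_w(\Gamma)=\frac1{|G|}\sum_{\kappa:V\to G}\ \prod_{uv\in E}w(\kappa(u)^{-1}\kappa(v)).
\end{equation}

\section{Enumerating local flows that avoid a subgroup}\label{sec:count}

\subsection{The enumeration theorem}

For representation theory we refer to~\cite{Is}. Let $\widehat G$ be the set of irreducible complex representations of $G$, up to equivalence. A representation $\rho\in\widehat G$ has dimension $n_\rho$, character $\chi_\rho$, complex conjugate $\bar\rho$, and Frobenius--Schur indicator $\nu(\rho)=|G|^{-1}\sum_g\chi_\rho(g^2)$. The indicator is $\pm1$ if $\rho=\bar\rho$, and $0$ otherwise. For a connected map $P$ put
\[
\epsilon_P(\rho)=\begin{cases}1&\text{if $P$ is orientable,}\\ \nu(\rho)^{g(P)}&\text{otherwise.}\end{cases}
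\]

Let $K$ be a normal subgroup of $G$, and let $O$ be an orbit of $G$ acting on $\widehat K$ by conjugation. The members of $O$ have a common dimension $d_O$ and a common indicator $\nu(O)$, so $\epsilon_P(O)$ is defined. Put
\[
m_O=|O|,\qquad t_O=\frac{|G|}{m_O|K|}.
\]
Clifford's theorem~\cite[Theorem~6.2]{Is} says that for each $\rho\in\widehat G$ there is a single orbit $O$ such that $\rho|_K$ is a sum of members of $O$, all with the same multiplicity $\ell_\rho=n_\rho/(m_Od_O)$. We write $\widehat G_O$ for the set of $\rho$ belonging to $O$ in this way.

\begin{theorem}\label{thm:count}
Let $K$ be a normal subgroup of a finite group $G$, and let $w=a+b\one_K$ with $ab\ne0$. For every connected map $M$,
\[
q_w(M)=a^{v(M)}(b|K|)^{e(M)-v(M)}\sum_O d_O^{\chi(M)}\,\T(M;\x^O,\y^O).
\]
The sum is over all orbits $O$ if $M$ is orientable, and over those with $\overline O=O$ otherwise. The point $(\x^O,\y^O)$ is given by $x=1$, $y=at_O/b$, and
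\begin{align*}
x_g&=m_O,& y_g&=y^{-1}\sum_{\rho\in\widehat G_O}\ell_\rho^{2-2g}&&(g\ge0),\\
x_{-g}&=m_O\,\nu(O)^g,& y_{-g}&=y^{-1}\sum_{\rho\in\widehat G_O}\nu(\rho)^g\ell_\rho^{2-g}&&(g\ge1).
\end{align*}
\end{theorem}

In outline, the proof counts flows that are unrestricted on a set $A$ and lie in the subgroup on $A^c$. After expanding Kirchhoff's law in characters, summing over the value on an edge has the effect of contracting it. We contract $A$ using characters of $G$, and then $A^c$ using characters of the subgroup. Clifford's theorem separates the contributions of the two stages.

\subsection{Corollaries to Theorem~\ref{thm:count}}

Taking $a=1$ and $b=-1$ gives the following.

\begin{corollary}\label{cor:avoid}
With $O$ ranging as in Theorem~\ref{thm:count}, the number of local $G$-flows of a connected map $M$ with no value in $K$ is
\[
|K|^{|E|-|V|}\sum_O d_O^{\chi(M)}\sum_{A\subseteq E}(-1)^{|A^c|}\,t_O^{|A|-|V|}
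\prod_P\Big(\sum_{\rho\in\widehat G_O}\epsilon_P(\rho)\ell_\rho^{\chi(P)}\Big)\prod_R m_O\,\epsilon_R(O).
\]
\end{corollary}

For $K=\{1\}$ there is one orbit, with $m_O=d_O=\nu(O)=1$, $t_O=|G|$ and $\ell_\rho=n_\rho$. This is the formula of~\cite{GLRV} for nowhere-identity flows.

\begin{example}
Let $G=S_3$ and $|K|=3$. The trivial orbit contributes the number of nowhere-zero $\Z_2$-flows. The other orbit has $m_O=2$, $t_O=1$ and $\nu(O)=0$. Writing $[\,\cdot\,]$ for the indicator of a condition, the number of local flows whose values are all transpositions is
\[
3^{|E|-|V|}\Big([\text{all degrees are even}]+\sum_{A:\ M/A\text{ orientable}}(-1)^{|A^c|}2^{k(M/A)}\Big).
\]
\end{example}

\begin{example}
Let $G$ be dihedral or quaternion of order eight, and let $K$ be its centre. If $M$ has $\Phi$ nowhere-zero $\Z_2^2$-flows, then the number of local flows with no central value is
\[
2^{|E|-|V|}\Big(\Phi+\sum_{A\subseteq E}(-1)^{|A^c|}(\pm2)^{|A|-|V|+f(M\backslash A^c)}\Big),
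\]
with the upper sign for the dihedral group. For a single twisted loop this gives $4$ and $0$, the numbers of non-central involutions in the two groups.
\end{example}

\subsection{Proof of Theorem~\ref{thm:count}}

Let $H$ be any subgroup of $G$, and let $N_A(G,H)$ be the number of local $G$-flows whose values on $A^c$ lie in $H$. Expanding the product over edges gives
\begin{equation}\label{eq:expand}
q_{a+b\one_H}(M)=\sum_{A\subseteq E}a^{|A|}b^{|A^c|}N_A(G,H).
\end{equation}
We compute $N_A$ by two applications of the next lemma. For orientable maps and $A=E$, the lemma is essentially the calculation in~\cite{LS}.

\begin{lemma}\label{lem:contract}
Let $P$ be a component of $M\backslash A^c$. Let $v$ range over its vertices, and $c$ over the vertices of $M/A$ arising from its boundary curves. Orient all of these according to one orientation of $P$ if $P$ is orientable, and arbitrarily otherwise. Choose $\rho_v\in\widehat G$ for each $v$, and fix the values of $\phi$ on the edges outside $P$. Summing over its values on the edges of $P$, we have
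\[
\frac1{|G|^{e(P)}}\sum_\phi\prod_v\chi_{\rho_v}(\phi_v)=
\begin{cases}\epsilon_P(\rho)\,n_\rho^{-e(P)}\prod_c\chi_\rho(\phi_c)&\text{if all $\rho_v$ equal the same $\rho$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\noindent The proof is in Appendix~\ref{app:contract}.

Orient each orientable component of $M\backslash A^c$ and of $M/A$. A vertex $c$ of $M/A$ lies in a component $R$, and its boundary is a boundary curve of a component $P$. Call $c$ \emph{reversing} if $P$ and $R$ are both orientable and direct this curve oppositely, as the boundary of $P$ and of the disc $c$ respectively. The orientations can be chosen with no reversing vertex if $M$ is orientable. Conversely, if all $P$ and $R$ are orientable and no vertex is reversing, their orientations fit together to orient $M$.

Given $\rho_P\in\widehat G$ and $\theta_R\in\widehat H$, let $\mu_c$ be the multiplicity in $\rho_P|_H$ of $\bar\theta_R$ if $c$ is reversing, and of $\theta_R$ otherwise. Together with~\eqref{eq:expand}, the following formula counts the flows avoiding an arbitrary subgroup.

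\begin{theorem}\label{thm:subgroup}
For every map $M$, every $A\subseteq E$ and every subgroup $H$ of $G$,
\[
N_A(G,H)=|G|^{|A|-|V|}|H|^{|A^c|}\sum_{(\rho_P),(\theta_R)}\ \prod_P\epsilon_P(\rho_P)n_{\rho_P}^{v(P)-e(P)}
\prod_R\epsilon_R(\theta_R)n_{\theta_R}^{f(R)-e(R)}\prod_c\mu_c.
\]
\end{theorem}

\begin{proof}
The indicator of $\phi_v=1$ is $|G|^{-1}\sum_\rho n_\rho\chi_\rho(\phi_v)$. Multiply these expressions over $V$, and apply Lemma~\ref{lem:contract} to each $P$. A given labelling of $A^c$ then extends to exactly
\[
|G|^{|A|-|V|}\sum_{(\rho_P)}\prod_P\Big(\epsilon_P(\rho_P)n_{\rho_P}^{v(P)-e(P)}\prod_{c\text{ from }P}\chi_{\rho_P}(\phi_c)\Big)
\]
local flows.

Now let the values on $A^c$ lie in $H$. Reorient each $c$ according to its component $R$ when $R$ is orientable, and expand $\chi_{\rho_P}|_H$ in irreducible characters. Reversing an orientation conjugates the character, which accounts for the definition of $\mu_c$. If $P$ or $R$ is non-orientable, its factor $\epsilon$ will vanish unless its representation is self-conjugate, and then conjugation does not affect the multiplicity.

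Finally, sum over the values on $A^c$ by applying Lemma~\ref{lem:contract}, for the group $H$, to all edges of $M/A$. Contracting all of $R$ leaves $f(R)$ isolated vertices. So $R$ carries a single $\theta_R\in\widehat H$ and contributes $|H|^{e(R)}\epsilon_R(\theta_R)n_{\theta_R}^{f(R)-e(R)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consider a non-zero term in Theorem~\ref{thm:subgroup} with $H=K$. Mark each $P$ and each $R$ with the orbit to which its representation belongs. The two marks at a vertex $c$ are conjugate if $c$ is reversing, and equal otherwise. Since $M$ is connected, all marks lie in $\{O,\overline O\}$ for one orbit $O$.

If $M$ is orientable, choose orientations with no reversing vertex; then all marks are equal. If $M$ is non-orientable, we claim that $O=\overline O$. Otherwise no representation in the term is self-conjugate, so all $P$ and $R$ are orientable. Reversing the orientations of those marked $\overline O$ leaves no reversing vertex, a contradiction.

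Thus in both cases the terms are grouped by the orbits $O$ named in the theorem, with $\rho_P\in\widehat G_O$ and $\theta_R\in O$ chosen freely, and $\mu_c=\ell_{\rho_P}$. The component $P$ has $f(P)$ boundary curves, and
\[
n_\rho^{v(P)-e(P)}\ell_\rho^{f(P)}=(m_Od_O)^{v(P)-e(P)}\ell_\rho^{\chi(P)}.
\]
Also $\sum_P(v(P)-e(P))=|V|-|A|$ and $\sum_R(f(R)-e(R))=|F|-|A^c|$. Using $|G|=m_Ot_O|K|$, we obtain
\[
N_A(G,K)=|K|^{|E|-|V|}\sum_O d_O^{\chi(M)}\,t_O^{|A|-|V|}
\prod_P\Big(\sum_{\rho\in\widehat G_O}\epsilon_P(\rho)\ell_\rho^{\chi(P)}\Big)\prod_R m_O\,\epsilon_R(O).
\]
Substitute this in~\eqref{eq:expand}. The theorem follows since, with $y=at_O/b$,
\[
a^{|A|}b^{|A^c|}t_O^{|A|-|V|}=a^{|V|}b^{|E|-|V|}\,y^{n(M\backslash A^c)}\prod_Py^{-1}.\qedhere
\]
\end{proof}

\section{Flow counts determined by the surface Tutte polynomial}\label{sec:class}

\subsection{The classification theorems}

Replacing $G$ by the subgroup generated by the support of $w$ does not change $q_w$, so the hypothesis of the next theorem loses no generality.

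\begin{theorem}\label{thm:class}
Let $w$ be a non-zero weight whose support generates $G$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some normal subgroup $K$, the weight $w$ is constant on $K$ and on $G\setminus K$.
\item The invariant $q_w$ is linear in $\T$.
\item The invariant $q_{w+c}$ is determined by $\T$ for infinitely many real constants $c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sets}
Let $S$ be a non-empty symmetric subset of a finite group $G$.
\begin{enumerate}[(a)]
\item The number of $S$-flows is linear in $\T$ if and only if $S=N$ or $S=N\setminus K$, for a subgroup $N$ of $G$ and a normal subgroup $K$ of $N$.
\item The weight enumerator $\sum_\phi z^{|\{e:\,\phi(e)\in S\}|}$ of all local $G$-flows is determined by $\T$ if and only if $S$ or $G\setminus S$ is a normal subgroup of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
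For (a), apply the theorem to $\one_S$ on $\langle S\rangle$. For (b), apply it to $1+\one_S$, noting that the enumerator at $z=1+1/c$ is $c^{-|E|}q_{\one_S+c}$.
\end{proof}

Linearity cannot be dropped from (a). For $S=(\Z_3\setminus\{0\})^2\subseteq\Z_3^2$, the number of $S$-flows is the square of the number of nowhere-zero $\Z_3$-flows. So it is determined by $\T$, although by (a) it is not linear in $\T$. The next theorem shows that this example is typical. We regard a graph with a loop as non-bipartite.

\begin{theorem}\label{thm:nonlinear}
Let $S$ be a symmetric generating set of $G$ whose Cayley graph is not bipartite, and let $K=\{g:gS=S\}$. If the number of $S$-flows is determined by $\T$, then $K$ is normal and there is a decomposition $G/K=G_1\times\dots\times G_r$, with $r\ge0$, such that $S$ is the preimage of
\[
(G_1\setminus\{1\})\times\dots\times(G_r\setminus\{1\}).
\]
The converse holds if $K$ is trivial or $G$ is abelian.
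\end{theorem}

\subsection{Two necessary conditions}

The first condition comes from a pair of maps in the torus.

\begin{lemma}\label{lem:torus}
Suppose that $q_w$ is determined by $\T$.
\begin{enumerate}[(a)]
\item If $w=a+b\one_H$ for a subgroup $H$, with $ab\ne0$, then $H$ is normal.
\item If $w\ge0$ and its support generates $G$, then $w$ is a class function.
\end{enumerate}
\end{lemma}

In particular, the number of flows avoiding a subgroup is determined by $\T$ if and only if the subgroup is normal.

\begin{proof}
In the torus draw a horizontal circle consisting of two vertices and two edges. Form $M_1$ by adding a vertical loop at each vertex, and $M_2$ by adding two parallel vertical loops at one vertex. Both maps have two faces.

Let $A$ consist of $i$ horizontal edges and $j$ loops. In either map, the submap with edge set $A$ has two components if $i=0$, and one otherwise. Its components are plane unless $i=2$ and $j\ge1$, when it is a connected map in the torus. Each map is isomorphic to its dual, with horizontal edges and loops exchanged. So the number and genera of the components of the contraction by $A$ also agree for the two maps. Hence $\T(M_1)=\T(M_2)$, term by term.

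Give the horizontal edges values $s,t$ and the loops values $g,h$. The local tensions of $M_1$ form the set
\[
\Theta=\{(g,h,s,t): gs=sh,\ ht=tg\}.
\]
In a local tension of $M_2$ the loops have a common value $g$, which commutes with $st$. On putting $h=s^{-1}gs$, these tensions are also indexed by $\Theta$. As $\Theta$ is invariant under $(g,h,s,t)\mapsto(h,g,t,s)$,
\begin{align*}
0=p_w(M_2)-p_w(M_1)&=\sum_\Theta\big(w(g)^2-w(g)w(h)\big)w(s)w(t)\\
&=\frac12\sum_\Theta\big(w(g)-w(h)\big)^2w(s)w(t).
\end{align*}
Note that $(g,s^{-1}gs,s,s^{-1})\in\Theta$ for all $g,s$.

In (a), a term of the last sum vanishes unless exactly one of $g,h$ lies in $H$. In that case $s,t\notin H$ and the term equals $a^2b^2$. So this case never occurs, and $H$ is normal. In (b), all terms are non-negative, so $w$ is invariant under conjugation by each element of its support.
\end{proof}

The second condition comes mainly from plane maps, and is proved in Appendix~\ref{app:product}.

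\begin{proposition}\label{prop:product}
Let $w\ge0$ be a weight whose support has a connected non-bipartite Cayley graph, and suppose that $q_w$ is determined by $\T$. Then
\[
K=\{g:w(gh)=w(h)\text{ for all }h\}
\]
is normal, and there is a decomposition $G/K=G_1\times\dots\times G_r$ on which $w$ is a constant multiple of $\omega_1(g_1)\cdots\omega_r(g_r)$. Each $\omega_i$ is a non-constant, non-negative weight of one of two types:
\begin{enumerate}[(I)]
\item $\omega_i$ is constant on $G_i\setminus\{1\}$;
\item $G_i=\langle s\rangle$ has order four, and $\omega_i(s)^2=\omega_i(1)\omega_i(s^2)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:class}}\label{sec:networks}

A \emph{network} is a graph with two ordered terminals, built from single edges by series and parallel composition. For a network $X$, let $w_X(g)$ be the sum of $\prod_{uv}w(\kappa(u)^{-1}\kappa(v))$ over all colourings $\kappa$ that give the terminals the colours $1$ and $g$. Parallel composition $X\|Y$ corresponds to the pointwise product $w_Xw_Y$. Series composition corresponds to the convolution
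\[
(w_X*w_Y)(g)=\sum_hw_X(h)w_Y(h^{-1}g),
\]
and exchanging the terminals corresponds to $g\mapsto g^{-1}$.

\begin{proof}[Proof that (i) implies (ii) and (iii)]
Write $w=a+b\one_K$. If $w$ is constant, then $q_w$ and $q_{w+c}$ depend only on $v,e,\bar g$, by Theorem~\ref{thm:subgroup} with $A=E$ and $H=\{1\}$. Otherwise $ab\ne0$, as the support generates $G$. Theorem~\ref{thm:count} then applies to $w$, and to $w+c$ for all $c\neq-a$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Let $U$ be the real span of the functions $w_X$. It is closed under pointwise products, so it has a basis $\one_{S_1},\dots,\one_{S_m}$ with the $S_i$ non-empty and disjoint. We first show that $m\le2$.

If $m\geq 3$, choose networks $X_1,X_2,X_3$ with linearly independent functions. By~\eqref{eq:colour}, $p_w(X_i\|X_j)=\sum_gw_{X_i}(g)w_{X_j}(g)$. This is a Gram matrix, and its determinant is non-zero.

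On the other hand, the matrix $\big(T(X_i\|X_j)\big)$ has rank at most two. To see this, recall that for a connected graph
\[
T(\Gamma;x+1,y+1)=x^{-1}y^{-|V|}\sum_{A\subseteq E}(xy)^{k(\Gamma\backslash A^c)}y^{|A|}.
\]
Spanning subgraphs of $X_i$ and $X_j$ with $k_1$ and $k_2$ components combine into one with $k_1+k_2-1$ components if both connect the terminals, and $k_1+k_2-2$ otherwise. Splitting the subgraphs of each network into these two classes expresses $T(X_i\|X_j)$ as a fixed bilinear form in two vectors of length two.

For a permutation $\pi$ of $\{1,2,3\}$, let $\Gamma_\pi$ be a one-point join of the three graphs $X_i\|X_{\pi(i)}$. These graphs are connected and planar, and all have the same numbers of vertices and edges. Both $T$ and $p_w$ are multiplicative over one-point joins. Thus $\sum_\pi\operatorname{sgn}(\pi)T(\Gamma_\pi)=0$, while $\sum_\pi\operatorname{sgn}(\pi)p_w(\Gamma_\pi)\ne0$. By~\eqref{eq:plane} this contradicts linearity, and so $m\le2$.

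Let $N$ be the union of the $S_i$. As $\one_N*\one_N\in U$, the set $N$ is closed under multiplication. It contains the support of $w$, so $N=G$. Let $H$ be the set $S_i$ containing $1$. Inversion permutes the $S_i$, so $H^{-1}=H$. The function $(\one_H*\one_H)(g)=|H\cap gH|$ lies in $U$ and is therefore constant on $H$. Hence $gH=H$ for all $g\in H$, and $H$ is a subgroup.

We now have $w=a+b\one_H$. Either $w$ is constant, or $ab\ne0$ and Lemma~\ref{lem:torus}(a) shows that $H$ is normal.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
For each map, $q_{w+c}$ is a polynomial in $c$. So it is determined by $\T$ for every $c$, and Proposition~\ref{prop:product} applies whenever $w+c$ is everywhere positive. Suppose that the resulting decomposition has at least two factors, or a factor of type~(II). Then there are $g,h\in G$ with $w(g)\ne w(1)$, $w(h)\ne w(1)$ and
\[
(w(1)+c)(w(gh)+c)=(w(g)+c)(w(h)+c).
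\]
This equation has degree at most one in $c$ and fails at $c=-w(1)$. Each pair $g,h$ therefore satisfies it for at most one $c$. So for some $c$ there is at most one factor, and it has type~(I). This gives~(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonlinear}}

Apply Proposition~\ref{prop:product} to $w=\one_S$. Each $\omega_i$ is non-constant, takes only one non-zero value, and has support generating $G_i$. In type~(II) this forces $\omega_i(s)\ne0$, so $\omega_i$ is nowhere zero and hence constant, which is impossible. In type~(I) the support must be $G_i\setminus\{1\}$. This proves the first assertion.

Conversely, let $S$ have the stated form. If $K$ is trivial, the number of $S$-flows is the product of the numbers of nowhere-identity $G_i$-flows, and is determined by $\T$.

Suppose instead that $G$ is abelian, and write its character group additively. Orient the vertices of $M$ so that a spanning tree is untwisted. Put $\sigma_e=-1$ for twisted edges and $\sigma_e=1$ for the others. Expanding Kirchhoff's law in characters gives
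\[
q_w(M)=|G|^{-|V|}\sum_{\psi:V\to\widehat G}\ \prod_{e=uv}\widehat w(\psi_u-\sigma_e\psi_v),\qquad
\widehat w(\lambda)=\sum_{g\in S}\lambda(g).
\]
The function $\widehat w$ vanishes outside $D=\widehat{G/K}=\bigoplus_i\widehat G_i$, and on $D$ it equals $|K|\prod_i\big(|G_i|\,[\lambda_i=0]-1\big)$. In a non-zero term all $\psi_v$ therefore lie in one coset $\theta+D$, where $2\theta\in D$ if $M$ is non-orientable.

For a fixed coset the sum factors over $i$. Expanding the product over edges, the $i$th factor is
\[
\sum_{A\subseteq E}(-1)^{|A^c|}|G_i|^{|A|}\prod_Pc_{i,P}.
\]
Here $c_{i,P}=|G_i|$ if $P$ is orientable, and otherwise $c_{i,P}$ is the number of $\xi\in\widehat G_i$ with $2\xi=-(2\theta)_i$. Each such factor is linear in $\T$, so $q_w$ is determined by $\T$.\qed

\section{Recovering the surface Tutte polynomial from flows}\label{sec:recover}

\begin{theorem}\label{thm:recover}
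If two connected maps have the same polynomial $q_{a+b\one_H}$ in $a,b$ for every finite group $G$ and every subgroup $H$, then they have the same surface Tutte polynomial.
\end{theorem}

\begin{proof}
For a connected map $P$ put $\zeta_G(P)=\sum_{\rho\in\widehat G}\epsilon_P(\rho)n_\rho^{\chi(P)}$. We first claim that, for any finite family of connected maps, the function $G\mapsto\prod_P\zeta_G(P)$ determines the multiset of their signed genera.

For the dihedral group of order $2j$ with $j$ odd, $\zeta_G(P)=2+(j-1)2^{\chi(P)-1}$. The roots of the product, as a polynomial in $j$, give all the Euler characteristics. Next let $G=\Z_7^j\rtimes\Z_3$, with a generator of $\Z_3$ acting by doubling. This group has odd order, so only its trivial representation is self-conjugate. Thus $\zeta_G(P)=1$ for non-orientable $P$, while $\zeta_G(P)=3+(7^j-1)3^{\chi(P)-1}$ for orientable $P$. This gives the Euler characteristics of the orientable members and proves the claim.

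Each $N_A$ is a function of the pair $(G,H)$ that is multiplicative under direct products. By Dedekind's lemma, distinct such functions are linearly independent. Hence~\eqref{eq:expand} determines the multiset of pairs $(|A|,N_A)$. In particular it determines $|E|$, and also $|V|$, since $N_E(\Z_2,\Z_2)=2^{|E|-|V|+1}$. It remains to recover from $(|A|,N_A)$ the monomial of $\T$ belonging to $A$.

Theorem~\ref{thm:subgroup} gives $N_A(G,\{1\})=|G|^{|A|-|V|}\prod_P\zeta_G(P)$. By the claim we obtain the signed genera of the components $P$, and their number $k$. Taking $A=E$ gives $\bar g(M)$, and so $|F|$.

Now fix a finite group $H$. Let $U_j$ be the direct sum of $j$ copies of its regular module over $\mathbb F_2$, and let $G=U_j\rtimes H$. All irreducible representations of $G$ have dimension at most $|H|$, and at most $|H|$ of them belong to each orbit on $\widehat U_j$. As $j\to\infty$, all but $o(|U_j|)$ characters of $U_j$ have trivial stabilizer in $H$. Each orbit of such characters gives one irreducible representation, by induction. It is defined over $\R$, so has indicator $1$, and it restricts to the regular representation of $H$, so gives $\mu_c=n_{\theta_R}$. The summands in Theorem~\ref{thm:subgroup} are bounded independently of $j$. Therefore
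\[
N_A(U_j\rtimes H,H)=|U_j|^{|A|-|V|+k}\,|H|^{|A^c|-k}\Big(\prod_R\zeta_H(R)+o(1)\Big).
\]
Thus $\prod_R\zeta_H(R)$ is known for every $H$, and the claim gives the signed genera of the components $R$. The exponents of $y$ and $x$ are $|A|-|V|+k$ and $|A^c|-|F|+k(M/A)$, which are now known as well.
\end{proof}

The maps in the proof of Lemma~\ref{lem:torus} show that these flow enumerators together are strictly stronger than $\T$.

\section{Concluding remarks}

Corollary~\ref{cor:sets} settles which counts of $S$-flows are linear in $\T$, and which weight enumerators are determined by it. For a single count and non-linear dependence, Theorem~\ref{thm:nonlinear} leaves two cases unsettled.

\paragraph{Bipartite Cayley graphs}
If $S$ lies outside a subgroup of index two, the argument of Appendix~\ref{app:product} does not apply, since no network has an everywhere positive function. We do not know whether $S$ must still have a product form.

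\paragraph{Extensions of direct products}
Suppose that $G$ is nonabelian, $K$ is non-trivial, and $G/K$ has $r\ge2$ factors. We do not know for which extensions the corresponding count is determined by $\T$. For orientable maps, Turaev's formula~\cite{Tu} for the number of lifts suggests that the answer depends on how the extension couples the factors.

\appendix

\section{Proof of Lemma~\ref{lem:contract}}\label{app:contract}

For $\rho,\rho'\in\widehat G$ and $s,t\in G$ we have
\begin{align}
\frac1{|G|}\sum_g\chi_\rho(gs)\chi_{\rho'}(g^{-1}t)&=[\rho=\rho']\,\frac{\chi_\rho(st)}{n_\rho},\label{eq:c1}\\
\frac1{|G|}\sum_g\chi_\rho(gsg^{-1}t)&=\frac{\chi_\rho(s)\chi_\rho(t)}{n_\rho},\label{eq:c2}\\
\frac1{|G|}\sum_g\chi_\rho(gsgt)&=\nu(\rho)\,\frac{\chi_\rho(s^{-1}t)}{n_\rho}.\label{eq:c3}
\end{align}
The first two are immediate from the orthogonality of matrix coefficients. For the third, substitute $g=hs^{-1}$. The matrix $|G|^{-1}\sum_h\rho(h^2)$ commutes with $\rho(G)$ and has trace $\nu(\rho)$, so by Schur's lemma it is the scalar $\nu(\rho)/n_\rho$.

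These identities describe the three kinds of contraction. Contracting an untwisted non-loop merges vertices reading $gs$ and $g^{-1}t$ into one reading $st$. Contracting an untwisted loop splits a vertex reading $gsg^{-1}t$ into two, reading $s$ and $t$. Contracting a twisted loop turns a vertex reading $gsgt$ into one reading $s^{-1}t$, in one of its two orientations.

Suppose that $P$ is orientable. First contract a spanning tree. By~\eqref{eq:c1} the sum vanishes unless all $\rho_v$ are equal. Then contract the other edges in turn. The orientations remain compatible, so only~\eqref{eq:c1} and~\eqref{eq:c2} are used. Each edge contributes $1/n_\rho$, as required.

Suppose that $P$ is non-orientable. The right-hand side of the lemma vanishes unless all $\rho_v$ equal one self-conjugate representation. So neither side changes if we reverse the orientation of a vertex $v$ and conjugate $\rho_v$. We may therefore assume that a spanning tree is untwisted. Contracting it again forces all $\rho_v$ to equal one $\rho$, and leaves a twisted loop. If $\nu(\rho)=0$, the sum vanishes by~\eqref{eq:c3}.

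Otherwise $\chi_\rho$ is real and vertex orientations are immaterial. Each contraction contributes $1/n_\rho$, with a further factor $\nu(\rho)=\pm1$ for a twisted loop. Contracting a twisted loop preserves the number of vertices, and any other contraction changes it by one. We pass from $v(P)$ vertices to $f(P)$ vertices in $e(P)$ steps. So the number of twisted loops contracted is congruent to $\chi(P)$, and hence to $g(P)$, modulo $2$. The total sign is $\epsilon_P(\rho)$.\qed

\section{Proof of Proposition~\ref{prop:product}}\label{app:product}

By Lemma~\ref{lem:torus}(b), $w$ is a class function, so $K$ is normal. From now on we use only plane maps. For these, passing to $G/K$ divides $p_w$ by $|K|^{|V|-1}$, so we may assume that $K=\{1\}$. We may also assume that $G$ is non-trivial.

We shall construct a Cayley graph from the network functions $w_X$ of Section~\ref{sec:networks}, and use rotors to show that it is a Cartesian product of complete graphs. Write $\delta_g$ for the indicator of $\{g\}$. Ordinary products and powers of functions are pointwise, while $\exp$ is taken with respect to convolution.

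\paragraph{Step 1: limits of networks.}
Let $\W\subseteq\R^G$ be the real Zariski closure of the set of scalar multiples of the functions $w_X$. Its members are weights and class functions. It is closed under scalar multiples and ordinary limits. It is also closed under pointwise products and convolution, since these are polynomial operations preserving the original set.

A sum $\sum_jc_j\lambda_j^t$ with all $\lambda_j>0$ that vanishes at all positive integers $t$ vanishes identically. Applying this to the polynomials defining $\W$ has two consequences. If $z\in\W$ is everywhere positive, then $z^t\in\W$ for all real $t$. If $B$ is a weight with $\exp B\in\W$, then $\exp(tB)\in\W$ for all real $t$. In particular
\[
\W^+=\{z\in\W: z>0,\ z(1)=1\}
\]
is a group under pointwise multiplication.

\paragraph{Step 2: a Cayley graph.}
The Cayley graph of the support of $w$ is connected and non-bipartite, so the convolution power $z_0=w^{*2j}$ is everywhere positive for large $j$. Moreover,
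\[
z_0(1)-z_0(g)=\tfrac12\big\|(\delta_1-\delta_g)*w^{*j}\big\|^2.
\]
Convolution by $w$ is self-adjoint, so this vanishes only if $(\delta_1-\delta_g)*w=0$, that is, only if $g=1$. Hence $(z_0/z_0(1))^i\to\delta_1$ as $i\to\infty$. For large $i$, convolution by this function is positive definite, and the function equals $\exp B_0$ for a weight $B_0$ that is a class function. As $\exp B_0$ is nowhere zero, the support of $B_0$ generates $G$.

Let $L$ be the set of real class functions $B$ with $\exp(tB)\in\W$ for all real $t$. Class functions commute under convolution, so $L$ is a vector space. It contains $\delta_1$ and $B_0$. If $B\in L$, $z\in\W$ and $z(1)=1$, then
\[
\big(z\exp(tB/i)\big)^{*i}=\big(\delta_1+tzB/i+O(i^{-2})\big)^{*i}\longrightarrow\exp(tzB),
\]
so $zB\in L$. By scaling, this holds whenever $z(1)\ne0$. Take $z=\exp(tB')$ with $B'\in L$ and differentiate at $t=0$. We find that $L$ is closed under pointwise products.

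It follows that $\one_\Delta\in L$, where $\Delta$ is the support of $B_0$ with the identity removed. The set $\Delta$ is symmetric, invariant under conjugation, and generates $G$. Adjacency and distance will refer to its Cayley graph, of which translations and inversion are automorphisms. Let $d(g)$ be the distance from $1$ to $g$, let $m(g)$ be the number of shortest paths from $1$ to $g$, and put
\[
I(g)=\{u\in\Delta:d(u^{-1}g)=d(g)-1\}.
\]
For $t>0$, let $h_t\in\W^+$ be $\exp(t\one_\Delta)$ divided by its value at $1$. As $t\to0$,
\begin{equation}\label{eq:heat}
h_t(g)\sim m(g)\,t^{d(g)}/d(g)!.
\end{equation}
For any $\tau>0$ we thus have $h_t^{\log\tau/\log t}\to\tau^d$, and so $\tau^d\in\W^+$.

\paragraph{Step 3: rotors.}
Let $k\in\{3,4\}$, and let $X,Y,Z$ be networks. Take terminals $a_i$ and inner vertices $b_i$, for $i\in\Z_k$. Join $a_i$ to $b_i$ by a copy of $X$, join $b_i$ to $a_{i+1}$ by a copy of $Y$, and join $b_i$ to $b_{i+1}$ by a copy of $Z$. This graph has a rotational symmetry, and can be drawn in a disc with the terminals in order on the boundary. Glue two copies along their terminals, either by the identity or by the reflection $i\mapsto-i$.

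The two resulting connected planar graphs have the same Tutte polynomial, by the following argument of Tutte~\cite{tutte74}. The polynomial depends only on how many spanning subgraphs of each copy have a given size, number of components and induced partition of the terminals. These numbers are invariant under rotation. For $k\le4$, the reflection of any partition of $\Z_k$ is one of its rotations, so they are also invariant under reflection.

For $w_1,w_2,w_3\in\W$ and $\mathbf g\in G^k$, put
\[
\Omega(\mathbf g)=\sum_{\mathbf u\in G^k}\prod_{i\in\Z_k}w_1(g_i^{-1}u_i)\,w_2(u_i^{-1}g_{i+1})\,w_3(u_i^{-1}u_{i+1}),
\]
and let $\mathbf g'$ be the reflection of $\mathbf g$. When $(w_1,w_2,w_3)=(w_X,w_Y,w_Z)$, equality of $p_w$ on the two graphs says that $\sum\Omega(\mathbf g)^2=\sum\Omega(\mathbf g)\Omega(\mathbf g')$. Hence $\sum(\Omega(\mathbf g)-\Omega(\mathbf g'))^2=0$, and $\Omega(\mathbf g)=\Omega(\mathbf g')$ for every $\mathbf g$. This is a polynomial identity, homogeneous in each $w_j$. It therefore holds for all $w_1,w_2,w_3\in\W$.

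Let $z\in\W^+$, and take $w_1=\exp(t\one_\Delta)$, $w_2=z\tau^{-d}$ and $w_3=\tau^d$. The logarithmic derivative of $\Omega(\mathbf g)$ at $t=0$ is $\sum_iD(g_i^{-1}g_{i+1},g_i^{-1}g_{i-1})$, where
\[
D(g,h)=\sum_{u\in\Delta}\frac{z(u^{-1}g)}{z(g)}\,\tau^{d(u^{-1}h)-d(h)}.
\]
With $D^-(g,h)=D(g,h)-D(h,g)$, invariance under reflection gives
\[
\sum_iD^-(g_i^{-1}g_{i+1},g_i^{-1}g_{i-1})=0.
\]
Subtracting this identity for $(1,1,g,s)$ from the one for $(1,g,s)$ yields
\[
D^-(g,s)=D^-(g,1)+D^-(1,s).
\]
Let $s\in\Delta$, multiply by $\tau$, and let $\tau\to0$. Only the terms of $D(g,h)$ with $u\in I(h)$ survive. Since $I(s)=\{s\}$ and $I(1)=\emptyset$, we obtain
\begin{equation}\label{eq:key}
\frac{z(s^{-1}g)}{z(g)}-z(s)=\sum_{u\in I(g)}\Big(\frac{z(u^{-1}s)}{z(s)}-z(u)\Big)
\qquad(z\in\W^+,\ g\in G,\ s\in\Delta).
\end{equation}

\paragraph{Step 4: consequences of the identity.}
We claim the following, for all $g\in G$ and $z\in\W^+$.
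\begin{enumerate}[(a)]
\item No two members of $I(g)$ are adjacent.
\item If $s\in\Delta$ is neither equal nor adjacent to a member of $I(g)$, then $d(s^{-1}g)=d(g)+1$.
\item If $s\in I(g)$, then $z(g)=z(s)z(s^{-1}g)$.
\item If $g,s\in\Delta$ are adjacent, then $z(g)=z(s)$.
\item $|I(g)|=d(g)$.
\end{enumerate}
For $z=\tau^d$, a summand on the right of~\eqref{eq:key} equals $\tau^{-1}-\tau$ if $u=s$, equals $1-\tau$ if $u$ is adjacent to $s$, and vanishes otherwise. The left side is $\tau^{d(s^{-1}g)-d(g)}-\tau$. This proves (b), and taking $s\in I(g)$ proves (a).

As a function of $z$, each of the fractions and values in~\eqref{eq:key} is a homomorphism from $\W^+$ to the positive reals. Distinct homomorphisms are linearly independent. So the identity remains true if we keep only those terms that take a specified value at $z=2^d$. In (c) the terms with value $1/2$ are $z(s^{-1}g)/z(g)$ and $1/z(s)$. In (d) the terms with value $2$ are $z(s)$ and $z(g)$. This proves (c) and~(d).

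Finally, (c) with $z=h_t$ and~\eqref{eq:heat} give $m(s^{-1}g)=m(g)/d(g)$ for $s\in I(g)$. For $g\ne1$ these numbers sum to $m(g)$, which proves~(e).

\paragraph{Step 5: the direct product.}
By (a) and (e), two vertices at distance two have exactly two common neighbours, and these are not adjacent. Hence $\Delta$ induces a disjoint union of cliques, and each edge of the Cayley graph lies in a unique maximal clique.

Elements $s,t$ of different cliques of $\Delta$ commute. Indeed, the two-element set $I(s^{-1}t)$ contains $s^{-1}$, $t$ and $s^{-1}ts$, and equality of any two of these implies $st=ts$.

If a clique of $\Delta$ has at least two elements, then its union $C$ with $\{1\}$ is a subgroup. For $s\in C\setminus\{1\}$, the maximal cliques $s^{-1}C$ and $C^{-1}$ both contain $1$ and $s^{-1}$, so they coincide. Thus $ts^{-1}C=C$ for all $s,t\in C\setminus\{1\}$. The subgroup $\{g:gC=C\}$ acts freely on $C$ and has an orbit of size at least $|C|-1>|C|/2$. It is therefore transitive, and equals $C$.

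If $\{s\}$ is one of the cliques and $s^2\ne1$, then $s$ has order four. Here $d(s^2)=2$, so $I(s^2)=\{s,t\}$ for some $t\ne s$, which commutes with $s$. The element $t^{-1}s^2$ lies in $I(s^2)$ and differs from $s$, so $t^2=s^2$. Then $s^{-1}t=st^{-1}$, and the two-element set $I(s^{-1}t)$ contains $s$, $s^{-1}$ and $t$. Hence $t=s^{-1}$ and $s^4=1$. By inversion, $\{s^{-1}\}$ is also one of the cliques.

Let $G_1,\dots,G_r$ be the distinct subgroups generated by the cliques of $\Delta$. They commute with each other and generate $G$. The sets $G_i\cap\Delta$ partition $\Delta$, with no edges between different parts, and $I(g_i)\subseteq G_i$ for $g_i\in G_i$. We show by induction on the right-hand side that
\begin{equation}\label{eq:add}
d(g_1\cdots g_r)=d(g_1)+\dots+d(g_r)\qquad(g_i\in G_i).
\end{equation}
Suppose that this holds for $g=g_1\cdots g_r$. Then $I(g)$ contains every $I(g_i)$, and by (e) it is their union. Let $s\in G_i\cap\Delta$ satisfy $d(s^{-1}g_i)=d(g_i)+1$. Such an $s$ is neither equal nor adjacent to a member of $I(g_i)$, and hence of $I(g)$. By (b), equation~\eqref{eq:add} holds with $s^{-1}g_i$ in place of $g_i$. This completes the induction.

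Equation~\eqref{eq:add} shows that $G=G_1\times\dots\times G_r$. Together with (c), it gives $z(g_1\cdots g_r)=\prod_iz(g_i)$ for all $z\in\W^+$. By (c) and (d), the restriction of $z$ to each $G_i$ satisfies (I) or~(II).

Finally, $w$ is the limit as $t\to0$ of $w*h_t$, which is a positive multiple of a member of $\W^+$. Scale each of its factors to have maximum $1$ and pass to a convergent subsequence. This gives the required factorization of $w$. No factor is constant, since $K=\{1\}$.\qed

\begin{thebibliography}{99}

\bibitem{EMM} J.~A. Ellis-Monaghan and I.~Moffatt. \emph{Graphs on Surfaces: Dualities, Polynomials, and Knots}. Springer, 2013.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.}, 20:37--51, 2007.

\bibitem{GGN} D.~Garijo, A.~Goodall and J.~Ne\v{s}et\v{r}il. Distinguishing graphs by their left and right homomorphism profiles. \emph{European J. Combin.}, 32:1025--1053, 2011.

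\bibitem{GKRV} A.~Goodall, T.~Krajewski, G.~Regts and L.~Vena. A Tutte polynomial for maps. arXiv:1610.04486.

\bibitem{GLRV} A.~Goodall, B.~Litjens, G.~Regts and L.~Vena. A Tutte polynomial for maps II: the non-orientable case. arXiv:1804.01496.

\bibitem{Is} I.~M. Isaacs. \emph{Character Theory of Finite Groups}. Academic Press, 1976.

\bibitem{JO} W.-S. Jung and J.~Oh. Dualities and reciprocities on graphs on surfaces. arXiv:2005.01590.

\bibitem{LS} B.~Litjens and B.~Sevenster. Partition functions and a generalized coloring-flow duality for embedded graphs. arXiv:1701.00420.

\bibitem{MT} I.~Moffatt and M.~Thompson. Deletion-contraction and the surface Tutte polynomial. arXiv:2212.12371.

\bibitem{Pa} V.~Pasquier. Two-dimensional critical systems labelled by Dynkin diagrams. \emph{Nuclear Phys. B}, 285:162--172, 1987.

\bibitem{Sn} N.~Snyder. Mednykh's formula via lattice topological quantum field theories. arXiv:math/0703073.

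\bibitem{Th} M.~Thompson. A quasi-tree expansion for the surface Tutte polynomial. arXiv:2506.13748.

\bibitem{Tu} V.~Turaev. On certain enumeration problems in two-dimensional topology. arXiv:0804.1489.

\bibitem{tutte54} W.~T. Tutte. A contribution to the theory of chromatic polynomials. \emph{Canad. J. Math.}, 6:80--91, 1954.

\bibitem{tutte74} W.~T. Tutte. Codichromatic graphs. \emph{J. Combin. Theory Ser. B}, 16:168--174, 1974.

\end{thebibliography}

\end{document}
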